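\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Betti numbers of Hessenberg varieties]{Counterexamples to MacPherson's conjecture on the Betti numbers of Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
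MacPherson conjectured that the even Betti numbers $b_0,\ldots,b_d$ of a type A Hessenberg variety are unimodal and satisfy $b_i\le b_{d-i}$ for $i\le d/2$. We disprove the conjecture by showing that the inequalities fail. We (1) give an explicit counterexample for a nilpotent $8\times 8$ matrix, (2) construct connected Hessenberg varieties, both nilpotent and semisimple, with almost all of their cohomology a fixed proportion below the middle degree, and (3) prove that every Hessenberg variety satisfies $b_i\le b_j$ when $i\le j$ and $i+j\le d/2$. The conjectured inequalities do hold for equidimensional Hessenberg varieties. Our nilpotent examples are analyzed by counting points over finite fields. Whether unimodality alone always holds remains open.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $n$, and let $\B$ be the variety of full flags $V_\bullet=(V_1\subset\cdots\subset V_n)$ in $\C^n$. A \emph{Hessenberg vector} is a weakly increasing integer sequence $\m=(\m(1),\ldots,\m(n))$ with $i\le\m(i)\le n$ for all $i$. It is \emph{indecomposable} if $\m(i)>i$ for all $i<n$. We put $|\m|:=\sum_i(\m(i)-i)$. Together with a matrix $\x\in\gl_n(\C)$, the vector $\m$ defines the \emph{Hessenberg variety}
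$$
\B(\x,\m):=\{V_\bullet\in\B\mid \x V_i\subseteq V_{\m(i)}\text{ for all }i\}
$$
of De Mari, Procesi and Shayman \cite{DPS}. The choice $\m=(1,2,\ldots,n)$ gives the Springer fiber $\B_\x$.

Tymoczko proved in \cite{Ty} that every $X=\B(\x,\m)$ is paved by affine spaces, so its odd cohomology vanishes. We write
$$
d:=\dim X,\qquad b_i:=\dim H^{2i}(X;\Q),\qquad P(X;q):=\sum_{i=0}^d b_iq^i .
$$
In the same paper she recorded a conjecture of MacPherson \cite[Question 7]{Ty}: for every Hessenberg variety, the sequence $b_0,\ldots,b_d$ is unimodal and satisfies
\begin{equation}\label{topheavy}
b_i\le b_{d-i}\qquad\text{for } 0\le i\le d/2.
\end{equation}
(The indexing in \cite{Ty} starts at $1$.) We call $X$ \emph{top-heavy} if \eqref{topheavy} holds.

The conjecture is known when $\x$ is regular. In that case the Betti numbers are palindromic by a theorem of Precup \cite{Pr}, and unimodal by the hard Lefschetz theorem of B\u{a}libanu and Crooks \cite{BC}. Fresse, Mansour and Melnikov proved unimodality for several families of Springer fibers in \cite{FMM}. The analogue of \eqref{topheavy} for Schubert varieties is a theorem of Bj\"orner and Ekedahl \cite{BE}. Our first result shows that the conjecture is false, even when $\x$ is nilpotent and $\m$ is indecomposable.

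\begin{THM}\label{explicit}
Let $s\ge4$ and $n=2s$. Let $\x$ be nilpotent with two Jordan blocks of size $s$, and let $\m=(s,\ldots,s,s+1,n,\ldots,n)$, where $s+1$ is in position $s$. Then $\B(\x,\m)$ is connected of dimension $d=s^2$, and
$$
b_2=b_{d-2}+1 .
$$
\end{THM}

For $s=4$ we have $\m=(4,4,4,5,8,8,8,8)$, and the Betti numbers are
\begin{equation}\label{list}
1,\,7,\,27,\,74,\,159,\,281,\,419,\,534,\,583,\,543,\,428,\,283,\,156,\,71,\,26,\,7,\,1 .
\end{equation}
Since the violations in \eqref{list} are small, one might hope that \eqref{topheavy} holds in some approximate sense. Our main theorem rules this out. For real $\theta$, let
$$
\tau_\theta(X):=\frac{1}{P(X;1)}\sum_{i\le\theta d}b_i .
$$
If $X$ is top-heavy, then $\tau_\theta(X)\le 1/2$ for all $\theta<1/2$.

\begin{THM}\label{bulk}
There are a constant $\theta<1/2$ and a sequence of connected Hessenberg varieties $X_k=\B(\x_k,\m_k)$, with $\x_k$ nilpotent and $\m_k$ indecomposable, such that
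$$
\dim X_k\to\infty\qquad\text{and}\qquad\tau_\theta(X_k)\to1 .
$$
The same holds with semisimple matrices in place of nilpotent ones, and then any $\theta>7/16$ may be used.
\end{THM}

In particular, even the inequalities $b_0\le b_1\le\cdots\le b_{\lfloor d/2\rfloor}$ fail for $X_k$ when $k$ is large. Indeed, they would place a proportion of the cohomology that is bounded away from zero in the range $\theta d<i\le d/2$.

Our nilpotent examples all belong to one family. For $n=2s$ and $1\le t\le s/2$, define
$$
\m_{s,t}:=(\underbrace{s,\ldots,s}_{s-t},\underbrace{s+t,\ldots,s+t}_{t},\underbrace{n,\ldots,n}_{s}).
$$
This vector is indecomposable, and $|\m_{s,t}|=s(s-1)+t^2$. By a result of Escobar, Precup and Shareshian \cite{EPS}, Betti numbers of Hessenberg varieties can be found by counting points over prime fields. In Section \ref{count.sec} we carry out this count for $\m_{s,t}$. For nilpotent $\x$, let $I_j(q)$ be the polynomial that counts the $j$-dimensional invariant subspaces of a matrix over $\F_q$ with the Jordan type of $\x$. Set $K_j:=I_j-I_{j-1}$, with $I_{-1}=0$. Brackets denote the usual $q$-analogues.

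\begin{PROP}\label{formula}
If $\x\in\gl_{2s}(\C)$ is nilpotent, then
$$
P(\B(\x,\m_{s,t});q)=\sum_{i=0}^t\sum_{j=0}^s R_{ij}(q)K_j(q),
$$
where
$$
R_{ij}(q):=q^{(t-i)^2+ij}\,\big([s-t]!\,[t]!\big)^2\,\frac{[s-i]!}{([t-i]!)^2\,[s-2t+i]!}\,\qb{s-j+i}{i}\qb{s-j}{i}.
$$
\end{PROP}

The formula explains the failure of \eqref{topheavy}. Each $R_{ij}$ is symmetric about degree $|\m_{s,t}|/2$. For suitable $t$, almost all of the Euler characteristic comes from terms with $j$ small, where $K_j$ has small degree. On the other hand, the flags in which $V_s$ is $\x$-invariant form a subvariety of dimension much larger than $|\m_{s,t}|$. We make this precise in Section \ref{bulk.sec}.

For semisimple matrices it can happen that every inequality in \eqref{topheavy} with $0<i<d/2$ is reversed. This is proved in Section \ref{examples.sec}, along with Theorem \ref{explicit}.

\begin{THM}\label{reversed}
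Let $n\ge5$, $\x=\diag(0,\ldots,0,1)$ and $\m=(2,3,\ldots,n-3,n,n,n,n)$. Then $\B(\x,\m)$ satisfies $b_0=b_d=1$ and $b_i>b_{d-i}$ for all $0<i<d/2$.
\end{THM}

We also prove a substitute for \eqref{topheavy} that holds for all Hessenberg varieties. Tymoczko showed in \cite{Ty2} that the irreducible components of a Hessenberg variety can have different dimensions. This is the only obstruction to \eqref{topheavy}, and it is limited in extent.

\begin{THM}\label{positive}
Let $X=\B(\x,\m)$ be any Hessenberg variety, and let $e$ be the smallest dimension of an irreducible component of $X$.
\begin{enumerate}
\item If $0\le i\le j$ and $i+j\le e$, then $b_i\le b_j$.
\item We have $\max(|\m|,\dim\B_\x)\le e\le d\le|\m|+\dim\B_\x$. In particular, $e\ge d/2$.
\end{enumerate}
\end{THM}

Part (1) follows by applying the argument of Bj\"orner and Ekedahl to each component. The proof is in Section \ref{positive.sec}, where we also show that $e$ cannot be replaced by $e+1$ in (1) and that $e=d/2$ occurs. We note an immediate consequence.

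\begin{COR}\label{cor}
Every equidimensional Hessenberg variety is top-heavy. Every Hessenberg variety satisfies $b_i\le b_j$ whenever $0\le i\le j$ and $i+j\le d/2$.
\end{COR}

Our counterexamples concern the inequalities \eqref{topheavy}. We do not decide whether the Betti numbers of every Hessenberg variety are unimodal.

\section{Notation and preliminaries}\label{prelim.sec}

This section collects the known results used in our computations. The geometric results needed for Theorem \ref{positive} are stated in Section \ref{positive.sec}.

\subsection{$q$-analogues}\label{q.sec}
For integers $a$ and $i$ with $i\ge0$, set
$$
[a]:=\frac{1-q^a}{1-q},\qquad [i]!:=[1][2]\cdots[i],\qquad \qb ai:=\frac{[a][a-1]\cdots[a-i+1]}{[i]!}.
$$
A nonzero polynomial $\sum f_iq^i$ with nonnegative coefficients defines a probability distribution in which $i$ has probability proportional to $f_i$. We speak of the \emph{mean} and \emph{variance} of the polynomial. Both are additive under multiplication.

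A \emph{$q$-multinomial of size $a$} is a polynomial $[a]!/([a_1]!\cdots[a_r]!)$ with $\sum a_i=a$. It has nonnegative coefficients and is palindromic of degree $\sum_{i<j}a_ia_j$, so its mean is half its degree. Its variance is at most that of $[a]!$, which is $\sum_{i=1}^a(i^2-1)/12\le a^3$.

\subsection{Counting points}
The next theorem is stated in \cite{EPS} for a normal form that differs from Jordan form by a permutation of the basis.

\begin{theorem}[{\cite[Theorem 1]{EPS}}]\label{eps}
Let $\x$ be an integer matrix in Jordan form. For every sufficiently large prime $p$, the number of full flags in $\F_p^n$ with $\x V_i\subseteq V_{\m(i)}$ for all $i$ equals $P(\B(\x,\m);p)$.
\end{theorem}

\subsection{Invariant subspaces}
Let $\x$ be nilpotent of Jordan type $\lambda$. For $p$ prime, $I_j(p)$ is also the number of subgroups of order $p^j$ in an abelian $p$-group of type $\lambda$; see \cite[Chapter II]{Mac}. We need the following positivity theorem.

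\begin{theorem}[Butler \cite{Bu}]\label{butler}
For $0\le j\le n/2$, the polynomial $K_j$ has nonnegative coefficients.
\end{theorem}

Suppose that $\x$ has $k$ Jordan blocks, each of size $L$. The classical formula for the number of subgroups of a given type (see \cite{Bu2}) reads
\begin{equation}\label{birkhoff}
I_j=\sum_{\substack{k\ge c_1\ge\cdots\ge c_L\ge0\\ c_1+\cdots+c_L=j}}\ \prod_{\ell=1}^L q^{c_{\ell+1}(k-c_\ell)}\qb{k-c_{\ell+1}}{c_\ell-c_{\ell+1}},\qquad c_{L+1}:=0 .
\end{equation}

\begin{lemma}\label{rect}
Let $\x$ be nilpotent with $k$ Jordan blocks of size $L$. Assume that $k$ is even, and put $s=kL/2$.
\begin{enumerate}
\item $\deg I_j\le kj$ for all $j$, and $\deg I_s=ks/2$.
\item $I_s(1)\le(L+1)^k$.
\item If $k=2$, then $I_j=[j+1]$ and $K_j=q^j$ for $0\le j\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summand in \eqref{birkhoff} has degree $\sum_\ell c_\ell(k-c_\ell)$. This is at most $kj$, and its overall maximum $Lk^2/4=ks/2$ is attained when every $c_\ell$ equals $k/2$. This gives (1).

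At $q=1$ the summand is the multinomial coefficient with parts $k-c_1,c_1-c_2,\ldots,c_L$. Hence $\sum_jI_j(1)=(L+1)^k$, which gives (2).

If $k=2$ and $j\le s=L$, there is one summand for each $0\le a\le j/2$, with $a$ entries $c_\ell$ equal to $2$ and $j-2a$ entries equal to $1$. It is $q^{j-2a}+q^{j-2a-1}$ if $2a<j$, and it is $1$ if $2a=j$. Adding these proves (3).
\end{proof}

\subsection{Semisimple matrices}
For diagonal matrices, Tymoczko's paving has the following form.

\begin{theorem}[{\cite[Theorem 6.1]{Ty}}]\label{paving}
Let $\x=\diag(\xi_1,\ldots,\xi_n)$, with equal entries listed consecutively. Then $P(\B(\x,\m);q)=\sum_{w\in S_n}q^{\delta(w)}$, where $\delta(w)$ is the number of pairs $a<c$ such that $w(a)>w(c)$ and at least one of the conditions $c\le\m(a)$ and $\xi_{w(a)}=\xi_{w(c)}$ holds.
\end{theorem}

If $\m$ is indecomposable, then $\delta(w)=0$ only for the identity, so such a variety is connected.

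\section{Proof of Proposition \ref{formula}}\label{count.sec}

Throughout this section $q$ is prime and $\x$ is a nilpotent operator on $\F_q^n$. Let $T(a,i)$ be the number of pairs of subspaces $(A,C)$ with
$$
A+\x A\subseteq C,\qquad\dim A=a,\qquad\dim C=a+i .
$$
We first express $T(a,i)$ in terms of invariant subspaces. The double count below is of the kind used by Chen and Tseng \cite{CT}, and closely related formulas are due to Sz\'ant\'o \cite{Sz} and to Prasad and Ram \cite{PR}. A formula for the number of points of an arbitrary Hessenberg variety is given by Ram in \cite[Theorem 5.7]{Ram}. We derive directly the explicit form that our estimates require.

\begin{lemma}\label{pairs}
If $0\le a\le n/2$ and $0\le i\le n-a$, then
\begin{equation}\label{T}
T(a,i)=\sum_{j=0}^a q^{ij}\qb{a-j+i}{i}\qb{n-a-j}{i}K_j .
\end{equation}
\end{lemma}

\begin{proof}
Both sides equal $I_a$ if $i=0$, and both equal $\qb ni$ if $a=0$. Assume that $a,i\ge1$.

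Consider pairs $A\subseteq C'$ of dimensions $a$ and $a+i-1$, and the map $A\to\F_q^n/C'$ induced by $\x$. This map is zero for $T(a,i-1)$ pairs. Let $U$ be the number of pairs for which it has rank one. Count in two ways the chains $A\subseteq C'\subset C$ with $\dim C=a+i$ and $\x A\subseteq C$. The result is
$$
[i]\,T(a,i)=U+[n-a-i+1]\,T(a,i-1).
$$
Doing the same for the chains $A'\subset A\subseteq C'$ with $\dim A'=a-1$ and $\x A'\subseteq C'$ gives
$$
[i]\,T(a-1,i)=U+[a]\,T(a,i-1).
$$
Therefore
\begin{equation}\label{rec}
[i]\big(T(a,i)-T(a-1,i)\big)=\big([n-a-i+1]-[a]\big)\,T(a,i-1).
\end{equation}

By induction on $a+i$, it suffices to check that the coefficient of each $K_j$ in \eqref{T} satisfies \eqref{rec}. Fix $0\le j\le a$, and put $u=a-j$ and $v=n-a-j$. Expanding both sides verifies that
$$
[u+i][v-i+1]-[u][v+1]=[i]\big([v-i+1]-[u]\big).
$$
Multiplying by $\qb{u+i-1}{i-1}\qb{v}{i-1}/[i]$, we get
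$$
[i]\left(\qb{u+i}{i}\qb vi-\qb{u+i-1}{i}\qb{v+1}{i}\right)=\big([v-i+1]-[u]\big)\qb{u+i-1}{i-1}\qb{v}{i-1}.
$$
The subtracted term vanishes when $j=a$, as it should. Now multiply by $q^{ij}$ and use
$$
q^j\big([v-i+1]-[u]\big)=[n-a-i+1]-[a].
$$
This is the required recurrence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Let $n=2s$. The conditions imposed by $\m_{s,t}$ are
\begin{equation}\label{cond}
\x V_{s-t}\subseteq V_s\qquad\text{and}\qquad\x V_s\subseteq V_{s+t}.
\end{equation}
Each chain $V_{s-t}\subset V_s\subset V_{s+t}$ extends to a full flag in $([s-t]![t]!)^2$ ways, so we count such chains.

Fix $V=V_s$, and let $r$ be the rank of the map $V\to\F_q^n/V$ induced by $\x$. The kernel and the cokernel of this map both have dimension $s-r$. Conditions \eqref{cond} say that $V_{s-t}$ lies in the kernel, and that $V_{s+t}$ is the preimage of a subspace of codimension $s-t$ in the cokernel. Thus there are $\qb{s-r}{s-t}^2$ chains through $V$.

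We next linearize this square. Two $c$-dimensional subspaces span a given $(c+h)$-dimensional space exactly when they meet in dimension $c-h$. Choosing the intersection, and then an ordered pair of complementary $h$-dimensional subspaces in the quotient, shows that there are
$$
\qb{c+h}{2h}\qb{2h}{h}q^{h^2}=q^{h^2}\frac{[c+h]!}{([h]!)^2\,[c-h]!}
$$
such ordered pairs. Sort the ordered pairs of $(s-t)$-dimensional subspaces of $\F_q^{s-r}$ by their span, whose dimension is $s-i$ for some $0\le i\le t$. Taking $c=s-t$ and $h=t-i$, we obtain
\begin{equation}\label{linearize}
\qb{s-r}{s-t}^2=\sum_{i=0}^t q^{(t-i)^2}\frac{[s-i]!}{([t-i]!)^2\,[s-2t+i]!}\qb{s-r}{s-i}.
\end{equation}

The factor $\qb{s-r}{s-i}$ is the number of $(s+i)$-dimensional subspaces containing $V+\x V$. Its sum over all $V$ is therefore $T(s,i)$. Sum \eqref{linearize} over $V$ and apply Lemma \ref{pairs}. We find that the number of flags satisfying \eqref{cond} is $\sum_{i,j}R_{ij}(q)K_j(q)$. By Theorem \ref{eps}, the two polynomials in the proposition agree at infinitely many primes, so they are equal.
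\end{proof}

Only the term with $i=t$ and $j=0$ contributes to the constant coefficient. Hence $b_0=1$, and $\B(\x,\m_{s,t})$ is connected.

\section{Proofs of Theorems \ref{explicit} and \ref{reversed}}\label{examples.sec}

\begin{proof}[Proof of Theorem \ref{explicit}]
The Hessenberg vector in the theorem is $\m_{s,1}$. Proposition \ref{formula} and Lemma \ref{rect}(3) give
$$
P(\B(\x,\m);q)=([s-1]!)^2F(q),
$$
where
$$
F(q):=q[s-1][s][s+1]+\sum_{j=0}^{s-1}q^{2j}[s-j+1][s-j].
$$
The first term of $F$ has degree $3s-2$, and the sum has degree $2s-1$. Thus
$$
d=(s-1)(s-2)+3s-2=s^2.
$$
As $s\ge4$, we have $2s-1<3s-4$ and $s-1\ge3$. It follows that
$$
F(q)=1+3q+7q^2+\cdots+6q^{3s-4}+3q^{3s-3}+q^{3s-2}.
$$
So the lowest term of $F(q)-q^{3s-2}F(q^{-1})$ is $q^2$. The polynomial $([s-1]!)^2$ is palindromic with constant term $1$. Therefore the lowest term of $\sum_i(b_i-b_{d-i})q^i$ is also $q^2$.
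\end{proof}

\begin{example}
When $s=4$, the coefficients of $F$ are $1,3,7,12,17,19,18,13,6,3,1$, and those of $([3]!)^2$ are $1,4,8,10,8,4,1$. Their convolution is \eqref{list}.
\end{example}

Theorem \ref{reversed} uses a standard property of $[r]!$, whose short proof we include.

\begin{lemma}\label{mahonian}
Let $r\ge3$ and write $[r]!=\sum_jM_jq^j$, with $M_{-1}=0$. Then $M_{j-1}<M_j$ for $0\le j\le\frac12\binom r2$.
\end{lemma}

\begin{proof}
For $r=3$ the coefficients are $1,2,2,1$. Let $r\ge4$. Write $[r-1]!=\sum_jM'_jq^j$, a palindromic polynomial of degree $N'=\binom{r-1}2$. Then $M_j-M_{j-1}=M'_j-M'_{j-r}$. In the stated range, $0\le j\le N'$ and $j+(j-r)<N'$. So $j$ is strictly closer to $N'/2$ than $j-r$ is, and $M'_j>M'_{j-r}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reversed}]
We apply Theorem \ref{paving}. If $w(a)=n$, then the pairs involving position $a$ contribute $\m(a)-a$ to $\delta(w)$, and every inversion among the other positions contributes $1$. Hence
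\begin{equation}\label{rankone}
P(\B(\x,\m);q)=[n-1]!\sum_{a=1}^nq^{\m(a)-a}
\end{equation}
for every Hessenberg vector $\m$. For the vector in the theorem, this is
$$
[n-1]!\,[4]+(n-4)\,q\,[n-1]! .
$$
Put $N=\binom{n-1}2$ and write $[n-1]!=\sum_jM_jq^j$. Then $d=N+3$ and $b_0=b_d=1$. Since $[n-1]![4]$ is palindromic of degree $d$, we have
$$
b_i-b_{d-i}=(n-4)(M_{i-1}-M_{i-2}).
$$
If $0<i<d/2$, then $0\le i-1\le N/2$, and this difference is positive by Lemma \ref{mahonian}.
\end{proof}

\section{Proof of Theorem \ref{bulk}}\label{bulk.sec}

\subsection{The nilpotent case}
We need two facts about the polynomials $R_{ij}$. The first says that each of them is concentrated near the same degree.

\begin{lemma}\label{center}
If $R_{ij}\neq0$, then $R_{ij}$ has nonnegative coefficients, mean $|\m_{s,t}|/2$, and variance at most $7n^3$.
\end{lemma}

\begin{proof}
The polynomial $R_{ij}$ is a power of $q$ times seven $q$-multinomials of size at most $n$: four factorials, one trinomial and two binomials. By Section \ref{q.sec}, it remains to compute the mean. Put $h=t-i$. Twice the mean is the sum of three contributions:
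\begin{itemize}
\item $(s-t)(s-t-1)+t(t-1)$, from the four factorials;
\item $2h^2+h^2+2h(s-t-h)=h^2+2h(s-t)$, from $q^{h^2}$ and the trinomial;
\item $2ij+i(s-j)+i(s-j-i)=2is-i^2$, from $q^{ij}$ and the two binomials.
\end{itemize}
The last two add up to $2st-t^2$. The total is $s(s-1)+t^2=|\m_{s,t}|$.
\end{proof}

The second fact says that the total weight $W_j:=\sum_{i=0}^tR_{ij}(1)$ decays rapidly in $j$.

\begin{lemma}\label{decay}
If $s/8\le j\le s$, then $W_j\le(2t+1)\exp(-t/16)\,W_0$.
\end{lemma}

\begin{proof}
Let $z=7/8$. We have
$$
\binom{s-j+i}{i}\le\binom{s+i}{i}\qquad\text{and}\qquad\binom{s-j}{i}\le z^i\binom si ,
$$
so $R_{ij}(1)\le z^iR_{i0}(1)$. Canceling factorials gives
$$
R_{i0}(1)=((s-t)!)^2\binom ti^2g_i,\qquad\text{where }\ g_i:=\frac{(s+i)!}{(s-2t+i)!}.
$$
The sequence $g_i$ is increasing and the sequence $z^i$ is decreasing. Chebyshev's sum inequality, with weights $\binom ti^2$, yields
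$$
\frac{W_j}{W_0}\le\frac{\sum_i\binom ti^2g_iz^i}{\sum_i\binom ti^2g_i}\le\frac{\sum_i\binom ti^2z^i}{\sum_i\binom ti^2}\le\frac{(1+\sqrt z)^{2t}}{\binom{2t}{t}}.
$$
Finally, $\binom{2t}t\ge4^t/(2t+1)$ and $(1+\sqrt z)/2\le31/32\le\exp(-1/32)$.
\end{proof}

We now choose the parameters, making no attempt to optimize them. Let $k$ tend to infinity through the even integers, and set
$$
L=2^{20},\qquad s=kL/2,\qquad n=2s,\qquad t=256k .
$$
Then $t\le s/2$ and $t^2=ks/8$. Let $\x$ be nilpotent with $k$ Jordan blocks of size $L$, let $\m=\m_{s,t}$, and let $X_k=\B(\x,\m)$. We saw in Section \ref{count.sec} that $X_k$ is connected.

By Theorem \ref{butler}, every term in Proposition \ref{formula} has nonnegative coefficients. The terms with $i=0$ add up to $R_{00}I_s$, and
$$
\deg R_{00}=t^2+(s-t)(s-t-1)+t(t-1)+t^2+2t(s-2t)=s(s-1).
$$
Lemma \ref{rect}(1) now gives
\begin{equation}\label{dim}
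d\ge s(s-1)+\frac{ks}2=|\m|+\frac{3ks}8 .
\end{equation}

Choose a pair $(i,j)$ with probability proportional to $R_{ij}(1)K_j(1)$. Then choose $Y$ and $Z$ independently, according to the coefficients of $R_{ij}$ and of $K_j$. By Proposition \ref{formula}, the probability that $Y+Z=a$ is $b_a/P(X_k;1)$.

Since $K_0=1$, we have $P(X_k;1)\ge W_0$. By Lemma \ref{rect}(2),
$$
\sum_{j=0}^sK_j(1)=I_s(1)\le(L+1)^k<\exp(14k).
$$
As $t/16=16k$, Lemma \ref{decay} shows that
$$
\Pr(j\ge s/8)\le(2t+1)\exp(-2k)\longrightarrow0 .
$$
If $j<s/8$, then $Z\le ks/8$ by Lemma \ref{rect}(1). Moreover, Lemma \ref{center} and Chebyshev's inequality give
$$
\Pr\left(Y>\frac{|\m|}2+\frac{ks}{32}\right)\le\frac{7n^3}{(ks/32)^2}=O(1/k).
$$
Thus, with probability tending to $1$,
$$
Y+Z\le\frac{|\m|}2+\frac{5ks}{32}\le\frac d2-\frac{ks}{32},
$$
where the second inequality follows from \eqref{dim}. Since $d\le\binom n2\le2s^2=2^{20}ks$, the right side is at most $(1/2-2^{-25})d$. This proves the first assertion of Theorem \ref{bulk}, with $\theta=1/2-2^{-25}$.

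\subsection{The semisimple case}
Let $n=2k$, and set
\begin{equation}\label{ss}
\x=\diag(\underbrace{0,\ldots,0}_k,1,2,\ldots,k).
\end{equation}
Let $\m=(2,3,\ldots,k+1,n,\ldots,n)$ and $X_k=\B(\x,\m)$. The vector $\m$ is indecomposable, so $X_k$ is connected, and $|\m|=\binom k2+k$.

We use the statistic $\delta$ of Theorem \ref{paving}. Every $w$ satisfies $\delta(w)\le|\m|+\binom k2=k^2$. The permutation $[k,\ldots,1,2k,\ldots,k+1]$ has $\delta(w)=2\binom k2$. Hence $d=k^2+O(k)$.

Let $w$ be uniform in $S_n$, and write $\delta(w)=\sum_{a<c}Y_{ac}$, where $Y_{ac}$ is the indicator that the pair $(a,c)$ is counted. For the $k^2/2+O(k)$ pairs with $c\le\m(a)$, the expectation of $Y_{ac}$ is $1/2$. For the other $3k^2/2+O(k)$ pairs it is $\frac12\binom k2/\binom n2=1/8+O(1/k)$. So $\delta$ has mean
$$
\frac{k^2}4+\frac{3k^2}{16}+O(k)=\frac{7}{16}\,d+O(k).
$$

If $a,c,a',c'$ are distinct, then the joint law of $(w(a),w(c))$ and $(w(a'),w(c'))$ is within $O(1/k)$ of the product of their laws in total variation. Hence $Y_{ac}$ and $Y_{a'c'}$ have covariance $O(1/k)$. There are only $O(k^3)$ choices of two pairs that share a position. It follows that $\delta$ has variance $O(k^3)$. By Chebyshev's inequality, $\tau_\theta(X_k)\to1$ for every $\theta>7/16$. This completes the proof of Theorem \ref{bulk}. \qed

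\section{Proof of Theorem \ref{positive}}\label{positive.sec}

Let $X_1,\ldots,X_r$ be the irreducible components of $X=\B(\x,\m)$. All homology and cohomology groups have rational coefficients.

\begin{proof}[Proof of Theorem \ref{positive}(1)]
We follow \cite{BE}, using two facts from \cite{BBD} about an irreducible projective variety $Y$. First, by the decomposition theorem, the pullback from $H^*(Y)$ to the cohomology of a resolution factors through the natural $H^*(Y)$-linear map $H^*(Y)\to IH^*(Y)$. Second, by the hard Lefschetz theorem, if $\omega$ is an ample class, then
$$
\omega^{j-i}:IH^{2i}(Y)\to IH^{2j}(Y)
$$
is injective whenever $i\le j$ and $i+j\le\dim Y$.

Let $\pi:\widetilde X\to X$ be the disjoint union of projective resolutions of the $X_\ell$. As $X$ is paved by affine spaces, its homology is spanned by classes of subvarieties. Each subvariety of $X$ is the image of a subvariety of $\widetilde X$ of the same dimension. So $\pi_*$ is surjective and $\pi^*$ is injective. By the first fact, the $H^*(X)$-linear map
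$$
H^*(X)\longrightarrow\bigoplus_{\ell=1}^rIH^*(X_\ell)
$$
is injective. Let $\omega$ be an ample class on $X$, and suppose that $i\le j$ and $i+j\le e$. By the second fact, $\omega^{j-i}$ is injective on each $IH^{2i}(X_\ell)$. It is therefore injective on $H^{2i}(X)$, and $b_i\le b_j$.
\end{proof}

For the second part we use a result from symplectic geometry.

\begin{theorem}[{\cite[Theorem 1.5.7]{CG}}]\label{coisotropic}
Suppose that a solvable algebraic group has a Hamiltonian action on a symplectic variety $M$, with moment map $\mu$. Then $\mu^{-1}(0)$ is empty or coisotropic. In particular, each of its irreducible components has dimension at least $\frac12\dim M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{positive}(2)]
Write $\B=G/B$, where $G=GL_n(\C)$ and $B$ is the upper triangular subgroup, with Lie algebra $\mathfrak b$. Let $H$ be the space of matrices whose $(i,j)$ entry vanishes for $i>\m(j)$. Then $H$ is $B$-stable, $H\supseteq\mathfrak b$, $\dim H/\mathfrak b=|\m|$, and
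$$
X=\{gB\mid g^{-1}\x g\in H\}.
$$
Thus $X$ is the zero locus of a section of a vector bundle on $\B$ with fiber $\gl_n(\C)/H$. This bundle has rank $\binom n2-|\m|$, which gives the well-known bound $e\ge|\m|$.

Next we show that $e\ge\dim\B_\x$. Let $G_\x$ be the centralizer of $\x$, and let $\mathcal O$ be its conjugacy class. Recall that $\dim\B_\x=(\dim G_\x-n)/2$; see \cite{St}. The trace form identifies $\mathcal O$ with a coadjoint orbit, so $\mathcal O$ is symplectic. The annihilator $H^\perp$ is a $B$-stable space of strictly upper triangular matrices. It is therefore the Lie algebra of a unipotent subgroup of $G$. The moment map for the action of this subgroup on $\mathcal O$ has zero fiber $\mathcal O\cap H$. By Theorem \ref{coisotropic}, every component of $\mathcal O\cap H$ has dimension at least $(n^2-\dim G_\x)/2$.

The maps $G\to\B$, $g\mapsto gB$, and $G\to\mathcal O$, $g\mapsto g^{-1}\x g$, are smooth of relative dimensions $\dim B$ and $\dim G_\x$. The preimage of $X$ under the first is the preimage of $\mathcal O\cap H$ under the second. So the local dimension of $X$ at any point is at least
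$$
\frac{n^2-\dim G_\x}2+\dim G_\x-\frac{n^2+n}2=\dim\B_\x .
$$
Taking a point that lies on only one component, we see that each component has dimension at least $\dim\B_\x$.

It remains to bound $d$. The Zariski closure of $\{\exp(c\x)\mid c\in\C\}$ is a connected abelian group that preserves $X$, and hence each $X_\ell$. By Borel's fixed point theorem it fixes a flag in $X_\ell$. This flag is $\x$-invariant, so $X_\ell\cap\B_\x$ is nonempty. This intersection is the zero locus of a section of a vector bundle on $X_\ell$ with fiber $H/\mathfrak b$. Therefore $\dim X_\ell-|\m|\le\dim\B_\x$ for every $\ell$.
\end{proof}

We close with two examples showing that Theorem \ref{positive} is sharp.

\begin{example}
Let $n\ge3$, $\x=\diag(0,\ldots,0,1)$ and $\m=(2,2,3,\ldots,n)$. By \eqref{rankone},
$$
P(X;q)=[n-1]!\,(n-1+q).
$$
So $d=\binom{n-1}2+1=\dim\B_\x+1$, and $e\ge d-1$. Since $b_0=n-1>1=b_d$, the bound $e$ in Theorem \ref{positive}(1) cannot be replaced by $e+1$.
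\end{example}

\begin{example}
Let $\x$ be as in \eqref{ss}, with $k\ge2$, and let $\m=(1,2,\ldots,k,n,\ldots,n)$. Then $|\m|=\dim\B_\x=\binom k2$. The subspace $V_k$ is $\x$-invariant at every point of $X$, so $\dim(V_k\cap\ker\x)$ is locally constant. The locus where it equals $k$ is a product of two copies of the flag variety of $\C^k$. The locus where it equals $0$ is a disjoint union of $k!$ copies of that flag variety. By Theorem \ref{positive}(2), we get $d=2\binom k2$ and $e=\binom k2=d/2$.
\end{example}

\end{document}
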